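\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Discrepancy of multidimensional LS-sequences]{On the failure of low discrepancy for multidimensional LS-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LS-sequences generalize the van der Corput sequence, which is the case $S=0$, to quadratic irrational bases. It has been asked whether their coordinatewise combinations have low discrepancy, as Halton sequences do. We give a negative answer in three situations. If one component has $\gcd(L,S)>1$ and another has $S\geq2$, then $ND_N^*$ is infinitely often as large as a power of $N$. If a van der Corput sequence is paired with a component having $S=1$, then $ND_N^*\gg(\log N)^2\sqrt{\log\log N}$ infinitely often. If all components have $S=1$ and the dimension $d$ is at least $80$, then $ND_N^*\gg(\log N)^{d+0.49}$ infinitely often. In particular, a two-dimensional LS-sequence with a van der Corput component has low discrepancy only if it is a classical Halton sequence.
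\end{abstract}

\maketitle

\section{Introduction and statement of results}

The \emph{star-discrepancy} of a sequence $(x_n)_{n\geq0}$ in $[0,1)^d$ is
\[
D_N^*=\sup_{y\in[0,1]^d}\left|\frac1N\sum_{n=0}^{N-1}\one_{[0,y_1)\times\dots\times[0,y_d)}(x_n)-y_1\cdots y_d\right|.
\]
It tends to zero exactly when the sequence is uniformly distributed, and by the Koksma--Hlawka inequality it controls the error of Quasi-Monte Carlo integration. One speaks of a \emph{low-discrepancy sequence} if $ND_N^*=\mathcal O((\log N)^d)$. The standard example is the Halton sequence, whose coordinates are van der Corput sequences in pairwise coprime bases; see~\cite{kn}.\\

This paper is concerned with what happens to Halton's construction when the van der Corput sequences are replaced by Carbone's LS-sequences~\cite{carbone}. These come from a variant of Kakutani's splitting procedure.

\begin{definition}[LS-sequence of partitions]
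Let $L\geq1$ and $S\geq0$ be integers with $L+S\geq2$, and define $\beta\in(0,1)$ by $L\beta+S\beta^2=1$. Starting from $[0,1)$, split in each step every longest interval into $L$ pieces of relative length $\beta$, followed by $S$ pieces of relative length $\beta^2$.
\end{definition}

After $k$ steps there are $t_k$ intervals, of which $l_k$ have length $\beta^k$ and the others have length $\beta^{k+1}$. Here $t_0=l_0=1$ and
\begin{equation}\label{eq:rec}
t_{k+1}=t_k+(L+S-1)l_k,\qquad l_{k+1}=t_k+(L-1)l_k.
\end{equation}
Both sequences satisfy $x_{k+1}=Lx_k+Sx_{k-1}$, and accordingly we put $l_{-1}=0$.

\begin{definition}[LS-sequence of points]\label{def:points}
Let $c_a=\min\{a,L\}\beta+\max\{a-L,0\}\beta^2$. The sequence $\xi^n=\xi^n_{L,S}$ is given by $\xi^0=0$ and
\[
\xi^{t_k+(a-1)l_k+n}=\xi^n+c_a\beta^k\qquad(k\geq0,\ 1\leq a<L+S,\ 0\leq n<l_k).
\]
\end{definition}

\begin{definition}[Multidimensional LS-sequence]
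For $\mathcal B=((L_1,S_1),\dots,(L_d,S_d))$ we put $\xi^n_{\mathcal B}=(\xi^n_{L_1,S_1},\dots,\xi^n_{L_d,S_d})$.
\end{definition}

The parameters $(b,0)$ give the van der Corput sequence $\phi_b(n)$, and $(1,1)$ gives its analogue for the golden ratio. Carbone~\cite{carbone} proved that $\xi^n_{L,S}$ has low discrepancy whenever $S\leq L$. This raised the hope, discussed by Carbone, Iac\`o and Vol\v ci\v c~\cite{civ} and by Aistleitner, Hofer and Ziegler~\cite{ahz}, that suitable choices of $\mathcal B$ give new low-discrepancy sequences in higher dimensions. Two obstructions were found in~\cite{ahz}. The sequence $\xi^n_{\mathcal B}$ is not dense if $\gcd(L_u,S_u,L_w,S_w)>1$ for some $u\neq w$, or if two components with $1\leq S\leq L$ have bases of which some positive powers have a rational quotient.\\

Later work gave positive results. Hofer, Iac\`o and Tichy~\cite{hit} proved uniform distribution for a class of Halton sequences in irrational bases. Drmota~\cite{drmota} showed that a Halton sequence extended by the component $(1,1)$ satisfies $ND_N^*=\mathcal O(N^\varepsilon)$ for every $\varepsilon>0$, and Thuswaldner~\cite{thus} obtained upper bounds for multinacci bases. Kirk and Lemieux~\cite{kl} have proposed, on the strength of numerical experiments, to interlace integer and quadratic bases in applications. To our knowledge, the low-discrepancy question has not been decided for any uniformly distributed combination of low-discrepancy LS-sequences other than the Halton sequences.\\

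We show that the answer is negative for large classes of parameters. The first theorem says that a common divisor of the parameters of a \emph{single} component already costs a power of $N$. Implied constants may depend on $\mathcal B$ throughout.

\begin{theorem}\label{th1}
Assume that a prime $p$ divides $\gcd(L_u,S_u)$, and that $S_w\geq2$ for some $w\neq u$. Then the sequence $\xi^n_{\mathcal B}$ satisfies
\[
ND_N^*\gg N^{\delta}\quad\text{for infinitely many }N,\qquad\text{where }\delta=\frac{\log2}{(p+1)\log(1/\beta_w)}.
\]
If $p\mid L_w$ and $p\nmid S_w$, one can take $\delta=\log S_w/(2\log(1/\beta_w))$.
\end{theorem}

The assumption on the $u$-th component holds for every van der Corput sequence. For $\mathcal B=((2,0),(L,L-1))$ with $L$ even, the exponent $\delta$ tends to $1/2$ as $L\to\infty$, so that almost nothing is gained over random points. Among the pairs with $1\leq S_i\leq L_i\leq X$, Theorem~\ref{th1} applies to a proportion tending to $1-36/\pi^4\approx0.63$ as $X\to\infty$, compared with $1-1/\zeta(4)\approx0.08$ for the divisibility condition of~\cite{ahz}.\\

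By Drmota's result, the condition $S_w\geq2$ cannot be replaced by $S_w\geq1$. Nevertheless, low discrepancy also fails for $S_w=1$.

\begin{theorem}\label{th2}
Let $\mathcal B=((L,1),(b,0))$ with $L\geq1$ and $b\geq2$. Then
\[
ND_N^*\gg(\log N)^2\sqrt{\log\log N}\quad\text{for infinitely many }N.
\]
\end{theorem}

This covers the two-dimensional sequences of Drmota, which are known to be uniformly distributed. One of them, with the golden ratio and $2$ as bases, is the two-dimensional interlaced Halton sequence of~\cite{kl}. Together the two theorems characterize Halton sequences.

\begin{corollary}\label{co1}
A two-dimensional LS-sequence with $S_1=0$ has low discrepancy if and only if $S_2=0$ and $\gcd(L_1,L_2)=1$. More generally, let $d\geq2$ and let at least one $S_i$ vanish. Then all two-dimensional projections of $\xi^n_{\mathcal B}$ have low discrepancy if and only if $\xi^n_{\mathcal B}$ is a classical Halton sequence.
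\end{corollary}

The next theorem treats sequences all of whose bases are quadratic units. It needs no arithmetic condition on the parameters.

\begin{theorem}\label{th3}
Let $d\geq80$ and $\mathcal B=((L_1,1),\dots,(L_d,1))$ with arbitrary $L_i\geq1$. Then
\[
ND_N^*\gg(\log N)^{d+0.49}\quad\text{for infinitely many }N.
\]
\end{theorem}

These results fall short of a complete classification. They do not decide the cases where all $S_i=1$ and $2\leq d<80$, or where some $S_w\geq2$ but the assumptions of Theorem~\ref{th1} fail. For mixtures of components with $S=0$ and $S=1$ in dimension $d\geq3$, they only exclude low discrepancy of certain two-dimensional projections. We expect that for $d\geq2$ the Halton sequences are the only low-discrepancy LS-sequences.\\

Theorem~\ref{th1} follows by computing the norm of a determinant in a cyclotomic field. For $S=1$ the sequence is a rearranged rotation of the circle, under which an interval $[0,x)$ corresponds to about $\log N$ arcs instead of one. Lemma~\ref{lem:var} shows that the errors of these arcs can be made to add up, and this is the source of Theorems~\ref{th2} and~\ref{th3}. Section~\ref{sec:aux} contains this lemma and other preparations, and the theorems are proved in Section~\ref{sec:proofs}.

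\section{Elementary intervals and rotations}\label{sec:aux}

We write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. For real $x$, the distance to the nearest integer is $\|x\|$. Put
\[
\Delta(N)=\max_{N'\leq N}\ \sup_{I}\left|\sum_{n<N'}\big(\one_I(\xi^n_{\mathcal B})-\operatorname{vol}I\big)\right|,
\]
where $I$ runs through all axis-parallel boxes in $[0,1)^d$. Then $1\leq\Delta(N)\leq2^d\max_{N'\leq N}N'D^*_{N'}$. The lower bounds in our theorems increase to infinity, so it suffices to prove them for $\Delta(N)$ in place of $ND_N^*$.\\

We first recall the digit description of a one-dimensional LS-sequence, which goes back to~\cite{ahz,carbone2}. A word $\ba=(a_0,\dots,a_{k-1})$ over $\{0,\dots,L+S-1\}$ is \emph{admissible} if $a_i\geq L$ implies $a_{i+1}=0$ for $i<k-1$. All words below are admissible. A word is \emph{long} if it is empty or $a_{k-1}<L$. Let $v_i(0)=0$ and $v_i(a)=t_i+(a-1)l_i$ for $a\geq1$, and put
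\[
n(\ba)=\sum_{i<k}v_i(a_i),\qquad x(\ba)=\sum_{i<k}c_{a_i}\beta^i.
\]
The \emph{elementary interval} $I(\ba)$ is the half-open interval with left endpoint $x(\ba)$ whose length is $\beta^k$ if $\ba$ is long, and $\beta^{k+1}$ otherwise.

\begin{lemma}\label{lem:digits}
The map $\ba\mapsto n(\ba)$ is a bijection from the words of length $k$ onto the integers in $[0,t_k)$, and it maps the long words onto those in $[0,l_k)$. We have $\xi^{n(\ba)}=x(\ba)$. Moreover, $\xi^n\in I(\ba)$ if and only if the word of $n$, continued by zeros, begins with $\ba$.
\end{lemma}

\begin{proof}
A word of length $k+1$ is either an arbitrary word of length $k$ followed by $0$, or a long word followed by a digit $a\geq1$. The first two assertions thus follow by induction from \eqref{eq:rec} and Definition~\ref{def:points}. By the same induction, the intervals $I(\ba)$ for words of length $k$ form the $k$-th partition, and extending a word gives a subinterval. This proves the last assertion.
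\end{proof}

In the next two lemmas we assume $S=1$. Then $t_k=l_k+l_{k-1}$, and induction gives
\begin{equation}\label{eq:approx}
l_k\beta-l_{k-1}=\beta(-\beta)^k.
\end{equation}
We define Laurent polynomials in a variable $T$ by
\begin{equation}\label{eq:ops}
\begin{gathered}
E_k=(-1)^{k+1}T^{-l_0-\dots-l_k}(1-T^{l_k}),\qquad \nabla_k=(1-T^{l_k})^2,\\
A_{\ba}=\sum_{k}\ \sum_{0\leq c<a_k}T^{n(a_0,\dots,a_{k-1},c)}E_k.
\end{gathered}
\end{equation}
Note that $A_\ba=E_k$ if the only nonzero digit of $\ba$ is $a_k=1$, and that appending zeros to $\ba$ does not change $A_\ba$. We let $T$ act on functions on $\T$ by $(TF)(z)=F(z-\beta)$. Finally, let $\rho=1/(1+\beta)$ and $\psi(z)=\{z+\rho\}-1/2$.

The link between such sequences and rotations is known; see~\cite{drmota,thus,weiss}. We need the following explicit form.

\begin{lemma}\label{lem:rot}
To every long word $\ba$ of length $k$ there belongs an arc $J(\ba)\subset\T$ of length $\beta^k$ such that $\xi^n\in I(\ba)$ if and only if $n\beta\in J(\ba)$. If some intervals $I(\ba)$ form a finite partition of $[0,1)$, the corresponding arcs cover $\T$.

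For every word $\ba$ of length $m$ there is a union $U_\ba$ of at most $Lm$ arcs such that $\xi^n<x(\ba)$ if and only if $n\beta\in U_\ba$, and
\[
\one_{U_\ba}-x(\ba)=A_\ba\psi\quad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
Let $J=[-\rho,\beta\rho]$, an interval of length $1$. For a long word $\ba$ of length $k$ put
\[
y(\ba)=\sum_{a_i>0}(-\beta)^i(a_i\beta-1),\qquad J(\ba)=y(\ba)+(-\beta)^kJ.
\]
By \eqref{eq:approx} we have $y(\ba)\equiv n(\ba)\beta\pmod1$. For the words $(a)$ with $1\leq a<L$, the word $(L,0)$ and the word $(0)$ we obtain, respectively,
\[
[-\rho+(a-1)\beta,-\rho+a\beta],\qquad[-\rho+(L-1)\beta,-\beta^2\rho],\qquad[-\beta^2\rho,\beta\rho].
\]
These intervals tile $J$. Hence $J(\ba)$ is tiled by the intervals belonging to the extensions of $\ba$ by these $L+1$ words, just as $I(\ba)$ is. Since $0$ is an interior point of $J$, the point $n\beta$ lies modulo $1$ in the interior of $J(\ba)$ whenever the word of $n$ begins with $\ba$. With Lemma~\ref{lem:digits} this proves the first part.

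The endpoints of $J(\ba)$ are $y(\ba)-\rho(-\beta)^k$ and $y(\ba)-\rho(-\beta)^{k+1}$, and the former is the left one exactly when $k$ is even. By \eqref{eq:approx},
\[
-\rho(-\beta)^{k+1}=-\rho+\sum_{i=0}^k(-\beta)^i\equiv-\rho-(l_0+\dots+l_{k-1})\beta\pmod 1.
\]
The indicator function of an arc $[u,v)$ minus its length equals $\{z-v\}-\{z-u\}$. So for a long word $\ba$ of length $k+1$ we have, almost everywhere,
\[
\one_{J(\ba)}-\beta^{k+1}=T^{n(\ba)}E_k\psi.
\]
The second part follows, since for any word $\ba$ the interval $[0,x(\ba))$ is the disjoint union of the intervals $I(a_0,\dots,a_{k-1},c)$ with $c<a_k$, and all these words are long.
\end{proof}

The next lemma is our main tool. In its second part we use the following inequality of Pisier~\cite{pisier}: if $1<q\leq2$ and $X_0,\dots,X_m$ is a martingale with values in an $L^q$-space, then
\begin{equation}\label{eq:pisier}
\sum_{k<m}\mathbb E\|X_{k+1}-X_k\|_q^2\ll_q\mathbb E\|X_m\|_q^2.
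\end{equation}

\begin{lemma}\label{lem:var}
Let $T$ act by composition with an invertible measure preserving map of a finite measure space $\Omega$. Let $G$ be a bounded measurable real function on $\Omega$, and let $\ba$ run through the words of length $m$.
\begin{enumerate}
\item[(a)] We have
\[
\sum_{k=1}^{m-5}\|\nabla_kG\|_1\ll\int_\Omega\max_\ba|A_\ba G|.
\]
\item[(b)] There is a probability distribution on the words, depending only on $L$ and $m$, such that for $1<q\leq2$
\[
\sum_{k=1}^{m-5}\|\nabla_kG\|_q^2\ll\mathbb E\|A_\ba G\|_q^2.
\]
\end{enumerate}
The implied constants depend at most on $q$.
\end{lemma}

\begin{proof}
We build words from left to right out of the blocks $(0)$, $(1,0)$ and, if $L\geq2$, $(2,0)$. We stop when the length is $m-1$ or $m$, and append a zero in the former case. Given functions $V_0,\dots,V_m$ with $V_{m-1}=V_m=0$, put for $k\leq m-2$
\begin{gather*}
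V_k^0=V_{k+1},\qquad V_k^1=E_kG+T^{t_k}V_{k+2},\\
V_k^2=(1+T^{t_k})E_kG+T^{t_k+l_k}V_{k+2},
\end{gather*}
where $V_k^2$ is omitted if $L=1$. By \eqref{eq:ops}, these are the rules by which $A_\ba G$ is computed from right to left, when the block starting at position $k$ begins with $0$, $1$ or $2$, respectively. For $1\leq q\leq2$ let $\eta_k=\sum_c\|V_k-V_k^c\|_q$. We claim that for any choice of the $V_k$
\begin{equation}\label{eq:claim}
\|\nabla_{k+1}G\|_q\ll\eta_k+\dots+\eta_{k+4}\qquad(0\leq k\leq m-6).
\end{equation}

Write $\approx$ for equality up to an error of norm $\mathcal O(\eta_k+\dots+\eta_{k+4})$, and put $V=V_k$, $F_i=E_iG$ and $U_i=T^{l_i}$. The rules with $c=0$ give $V\approx V_{k+1}\approx\dots\approx V_{k+5}$. Those with $c=1$ then give
\begin{equation}\label{eq:cob}
F_i\approx(1-T^{t_i})V\qquad(k\leq i\leq k+3).
\end{equation}
If $L\geq2$, comparing the rules with $c=1$ and $c=2$ shows that also $F_i\approx(1-U_i)V$. For $i=k+2$ the two relations give $(1-U_{k+1})V\approx0$, because $t_{k+2}-l_{k+2}=l_{k+1}$. Hence $F_{k+1}\approx0$, which implies \eqref{eq:claim}.

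If $L=1$, then $T^{t_i}=U_{i+1}$ and $U_{i+2}=U_iU_{i+1}$. For $i=k,k+1$ we obtain from \eqref{eq:cob} and \eqref{eq:ops} that
\[
F_{i+2}\approx F_{i+1}+U_{i+2}F_i,\qquad F_{i+2}\approx F_i+U_{i+1}F_{i+1},\qquad F_i=F_{i+1}+U_{i+2}F_{i+2}.
\]
The first and third relations yield $(1+U_{i+2})(F_{i+2}-F_i)\approx0$. By the second, this means $(1+U_{i+2})(1-U_{i+1})G\approx0$. Thus, with $u=U_{k+1}$ and $v=U_{k+2}$, the operators $P_1=(1+v)(1-u)$ and $P_2=(1+uv)(1-v)$ satisfy $P_1G\approx P_2G\approx0$. Now \eqref{eq:claim} follows from the identity
\[
(1-uv)P_1-(1-u)P_2=2v(1-u)^2.
\]

To prove (a), define $V_k=\max_cV_k^c$ pointwise, by downward recursion. Then $V_1\leq V_0\leq\max_\ba|A_\ba G|$. The functions $V_k-V_k^c$ are nonnegative. As $E_kG$ has integral zero, their integrals equal $\int(V_k-V_{k+1})$ or $\int(V_k-V_{k+2})$. So for $q=1$ the sum of the $\eta_k$ telescopes and is at most $5\int V_0$, and (a) follows from \eqref{eq:claim}.

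To prove (b), choose the blocks independently and uniformly, and let $V_k$ be the arithmetic mean of the $V_k^c$. Let $X_k$ be the conditional expectation of $A_\ba G$ given the blocks that start before position $k$. If a block with first digit $c$ starts at position $k$, then $X_{k+1}-X_k=T^n(V_k^c-V_k)$ for some $n$. A block starts at $k\leq m-2$ with probability at least $1/3$, since this fails only if a block of length two is chosen at position $k-1$. Hence $\mathbb E\|X_{k+1}-X_k\|_q^2\gg\eta_k^2$, and (b) follows from \eqref{eq:pisier} and \eqref{eq:claim}.
\end{proof}

We return to the $d$-dimensional sequence and assume that $S_1=\dots=S_r=1$ for some $r\geq1$. Objects belonging to the $i$-th component carry the index $i$, and the corresponding operators act on the variable $z_i$. Let $m$ be large. Let $f$ be a function on $\Z/B\Z$ of one of two kinds. Either $B=1$ and $f=1$; or some component has parameters $(b,0)$, the number $B\leq2^m$ is a power of $b$, and $f(n)=\phi_b(n\bmod B)$. On $\T^r\times\Z/B\Z$ we define
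\begin{equation}\label{eq:G}
G(z,s)=2^{-m}\sum_{N=1}^{2^m}\ \sum_{n<N}f(s+n)\prod_{i=1}^r\psi_i(z_i+n\beta_i).
\end{equation}
For $h\in\Z^r$ and $\nu\in B^{-1}\Z/\Z$ let $\widehat G(h,\nu)$ be the coefficient of $e(h\cdot z+\nu s)$ in the Fourier series of $G$. We write $h\cdot\beta=\sum h_i\beta_i$ and
\[
M=\Delta(2^{4dm})+m.
\]

\begin{lemma}\label{lem:transfer}
For all words $\ba_1,\dots,\ba_r$ of length at most $m$ we have
\[
\|A^{(1)}_{\ba_1}\cdots A^{(r)}_{\ba_r}G\|_\infty\ll M.
\]
Furthermore, $\widehat G(h,\nu)=0$ if some $h_i$ vanishes, and otherwise
\begin{equation}\label{eq:fourier}
|\widehat G(h,\nu)|\asymp\frac{|\widehat f(\nu)|}{|h_1\cdots h_r|}\min\left\{2^m,\frac1{\|h\cdot\beta+\nu\|}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rot}, the first statement follows if we show for $N\leq2^m$ that
\begin{equation}\label{eq:sum}
\sum_{n<N}f(s+n)\prod_{i=1}^r\big(\one_{U_{\ba_i}}(z_i+n\beta_i)-x(\ba_i)\big)\ll M.
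\end{equation}
This is trivial if $M\geq2^m$, so let $M<2^m$. For each $i\leq r$ choose a long word whose arc contains $z_i$ and has length between $\beta_i^24^{-m}$ and $4^{-m}$. Consider the box which prescribes the corresponding elementary intervals and, if $B>1$, the $b$-adic interval that expresses $n\equiv s\pmod B$. Its volume is $\gg4^{-dm}$, so it contains a point $\xi_{\mathcal B}^{n_0}$ with $n_0<2^{4dm-1}$. Then $n_0\equiv s\pmod B$ and $\|z_i-n_0\beta_i\|\leq4^{-m}$.

Since $\beta_i$ is a quadratic irrational, the points $z_i+n\beta_i$ with $n<2^m$ have mutual distances $\gg2^{-m}$. Only $\mathcal O(m)$ of them can therefore be within $4^{-m}$ of an endpoint of $U_{\ba_i}$. Replacing each $z_i$ by $n_0\beta_i$ thus changes the sum in \eqref{eq:sum} by $\mathcal O(m)$, and turns it into
\[
\sum_{n_0\leq n<n_0+N}f(n)\prod_{i=1}^r\big(\one_{[0,x(\ba_i))}(\xi^n_{L_i,1})-x(\ba_i)\big).
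\]
If $B>1$, then $f(n)=B^{-1}\sum_{0<c<B}\one_{[c/B,1)}(\phi_b(n))$. So in both cases we are summing a linear combination of indicator functions of boxes, with integral zero and with coefficients of total modulus $\mathcal O(1)$. This gives \eqref{eq:sum}.

Next, $\widehat G(h,\nu)=\kappa(h\cdot\beta+\nu)\widehat f(\nu)\prod\widehat\psi_i(h_i)$, where $\kappa(x)=\sum_{n<2^m}(1-n2^{-m})e(nx)$. Here $\widehat\psi_i(0)=0$ and $|\widehat\psi_i(h)|=1/(2\pi|h|)$ for $h\neq0$. If $\|x\|\leq2^{-m-3}$, the real part of $\kappa(x)$ is $\gg2^m$. Otherwise
\[
(1-e(x))\kappa(x)=1-2^{-m}\sum_{N=1}^{2^m}e(Nx)
\]
has modulus $\asymp1$. This proves \eqref{eq:fourier}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

The matrices in the first proof are an instance of the spectral cocycle of Bufetov and Solomyak~\cite{bs}. Its determinant has been used to find Lyapunov exponents at almost all frequencies; see~\cite{rs,sol}. We need individual frequencies, and therefore average over Galois conjugates.

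\begin{proof}[Proof of Theorem~\ref{th1}]
We drop the index $w$. Let $\zeta$ be a root of unity of order $p^K>1$. By their second order recurrence, $t_k^{(u)}$ and $l_k^{(u)}$ are divisible by $p^K$ for $k\geq2K$. By Lemma~\ref{lem:digits}, $\zeta^n$ is therefore a fixed step function of $\xi^n_{L_u,S_u}$. Put
\[
X(N)=\sum_{n<N}\one_{[0,\beta)}(\xi^n_{L,S})\zeta^n,\qquad Y(N)=\sum_{n<N}\zeta^n.
\]
Then $X(N)-\beta Y(N)$ is the sum of a fixed step function with integral zero over the first $N$ points $\xi_{\mathcal B}^n$. As $Y(N)\ll1$, it follows that $X(N)\ll\Delta(N)$.

Let $Z=(X,Y)$. The condition $\xi^n_{L,S}\in[0,\beta)$ depends only on the digit $a_0$ of $n$, so Lemma~\ref{lem:digits} gives for $k\geq1$
\begin{align*}
Z(t_{k+1})&=Z(t_k)+\zeta^{t_k}\sum_{0\leq j<L+S-1}\zeta^{jl_k}\,Z(l_k),\\
Z(l_{k+1})&=Z(t_k)+\zeta^{t_k}\sum_{0\leq j<L-1}\zeta^{jl_k}\,Z(l_k).
\end{align*}
Let $W_k=|\det(Z(t_k),Z(l_k))|$ and $P(z)=1+z+\dots+z^{S-1}$. Then $W_{k+1}=|P(\zeta^{l_k})|W_k$. Since $X(t_1)=X(l_1)=1$, we have $W_1=|P(\zeta)|$. Consequently
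\begin{equation}\label{eq:det}
\prod_{i<k}|P(\zeta^{l_i})|=W_k\ll\Delta(t_k).
\end{equation}
We take the geometric mean of \eqref{eq:det} over all $\zeta$ of order $p^K$, and distinguish three cases.

If $p\nmid S$, let $K=1$. For $p\nmid l$ the number $P(\zeta^l)=(1-\zeta^{Sl})/(1-\zeta^l)$ has norm $1$, and for $p\mid l$ it equals $S$. The recurrence for $l_i$ induces a permutation of the $p+1$ points of the projective line over $\Z/p\Z$. Hence $(l_i:l_{i-1})$ returns to its initial value $(1:0)$ with a period $r\leq p+1$, and $r=2$ if $p\mid L$. So $p$ divides at least $\lfloor k/r\rfloor$ of the numbers $l_0,\dots,l_{k-1}$, and $\Delta(t_k)\gg S^{k/r}$.

If $p\mid S$ and $p\nmid L$, then no $l_i$ with $i\geq0$ is divisible by $p$. Let $p^v$ be the exact power of $p$ dividing $S$, and let $K=v+1$. Then $\zeta^{Sl_i}$ has order $p$, so the norms of $1-\zeta^{Sl_i}$ and $1-\zeta^{l_i}$ in $\mathbb Q(\zeta)$ are $p^{p^v}$ and $p$. This field has degree $p^v(p-1)$, and $(p^v-1)/(p^v(p-1))\geq1/p$. Thus $\Delta(t_k)\gg p^{k/p}$.

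If $p$ divides both $L$ and $S$, the sequence is not dense by~\cite[Theorem~2]{ahz}, and so $\Delta(N)\gg N$. Since $t_k\asymp\beta^{-k}$, the theorem follows in all cases.
\end{proof}

In the next proof we use the good approximations that arise when a high power of $b$ divides $l_k$. They appear in the work of de Mathan and Teuli\'e~\cite{mt} on the $p$-adic Littlewood conjecture. We combine them by a Riesz product, a device brought into discrepancy theory by Hal\'asz~\cite{halasz}.

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\theta=1/\beta$. This is a unit of the ring $\Z[\theta]$, and
\begin{equation}\label{eq:theta}
\theta^{k+1}=l_k\theta+l_{k-1}.
\end{equation}
Fix $\omega\geq1$ with $\theta^\omega\equiv1\pmod{b^2}$ in this ring. Then $\theta^{\omega b^K}\equiv1\pmod{b^K}$ for all $K$. Let $m$ be large, and let $B=b^{K_0}$ be the largest power of $b$ not exceeding $\sqrt m$. We use the function $G$ from \eqref{eq:G} with $r=1$ and $f(n)=\phi_b(n\bmod B)$. The letter $K$ runs through the integers in $[K_0/2,K_0]$.

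The $K$-th lowest digit of $n$ in base $b$ equals $b\{n/b^K\}-\{n/b^{K-1}\}$. No other digit contributes to $\widehat f(\pm b^{-K})$, because the lower ones have period $b^{K-1}$ and the higher ones are independent of $n\bmod b^K$. Therefore
\begin{equation}\label{eq:fhat}
|\widehat f(\pm b^{-K})|=\frac{b^{1-2K}}{|1-e(b^{-K})|}\asymp b^{-K}.
\end{equation}

Put $\tau=m/(4\log_2\theta)$. Let $\mathcal T_K$ be the set of integers in $[\tau,2\tau]$ that are divisible by $\omega b^K$ but not by $\omega b^{K+1}$. These sets are disjoint and $\#\mathcal T_K\asymp mb^{-K}$. Distinct elements of their union $\mathcal T$ differ by $\gg m^{1/4}$. For $t\in\mathcal T_K$, equation \eqref{eq:theta} shows that $l_{t-1}\equiv0$ and $l_{t-2}\equiv1$ modulo $b^K$. So $h_t=l_{t-1}b^{-K}$ is an integer, and \eqref{eq:approx} gives
\[
h_t\asymp\theta^tb^{-K},\qquad h_t\beta\equiv b^{-K}+\delta_t\pmod1,\qquad|\delta_t|=\theta^{-t}b^{-K}\geq2^{-m}.
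\]
By \eqref{eq:fourier} and \eqref{eq:fhat}, the coefficient $\gamma_t=\widehat G(h_t,-b^{-K})$ has modulus $\asymp b^K$. Hence
\[
w_K=\sum_{t\in\mathcal T_K}|\gamma_t|\asymp m.
\]

The quotients of consecutive $h_t$, and of consecutive $|\delta_t|^{-1}$, tend to infinity with $m$. In particular the nonnegative function
\[
\Pi(z)=\prod_{t\in\mathcal T}\big(1+\cos(2\pi h_tz-\arg\gamma_t)\big)
\]
has integral $1$. Let $\ba$ be a word of length $m'=\lfloor\tau/2\rfloor$. We convolve $A_\ba G$ with $\Pi$ in the variable $z$ and evaluate at $z=0$. By Lemma~\ref{lem:transfer}, for every $s$,
\begin{equation}\label{eq:riesz}
\sum_{h\neq0}\sum_\nu\widehat\Pi(h)\,\widehat G(h,\nu)\,A_\ba(e(-h\beta))\,e(\nu s)\ll M.
\end{equation}

We check that all terms except those with $(h,\nu)=\pm(h_t,-b^{-K})$, $t\in\mathcal T_K$, contribute $o(1)$ in total. Note that $A_\ba\ll m$ on the unit circle. If $h=\pm h_t$ and $\nu$ takes another value, then $\|h\beta+\nu\|\gg1/B$, and $\widehat G(h,\nu)\ll B^2\theta^{-\tau}$ is exponentially small. Otherwise $h$ is a signed sum of several $h_t$. Let $t$ be the largest and $t'$ the smallest index occurring. Then $|h|\gg\theta^t/B$ and $\|h\beta+\nu\|\gg|\delta_{t'}|$ for all $\nu$, so that $\widehat G(h,\nu)\ll B^2\theta^{t'-t}$. For fixed $t,t'$ the sum of the $|\widehat\Pi(h)|$ is $2^{\#(\mathcal T\cap(t',t))}\leq\theta^{(t-t')/2}$. These terms therefore contribute $\ll mB^3\sum_{t'<t}\theta^{(t'-t)/2}$, which is $o(1)$ because $t-t'\gg m^{1/4}$.

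The exponents occurring in $A_\ba$ are $\ll\theta^{\tau/2}$, while $|\delta_t|\leq\theta^{-\tau}$. In the remaining terms we may thus replace $h_t\beta$ by $b^{-K}$ in the argument of $A_\ba$, again with total error $o(1)$. Then \eqref{eq:riesz} says that $\|A_\ba H\|_\infty\ll M$, where
\[
H(s)=\sum_Kw_K\cos(2\pi s/b^K)\qquad(s\in\Z/B\Z)
\]
and $T$ now acts by $(TH)(s)=H(s+1)$. Lemma~\ref{lem:var}(a), applied with the uniform probability measure on $\Z/B\Z$, yields
\begin{equation}\label{eq:H}
\sum_{k=1}^{m'-5}\|\nabla_kH\|_1\ll M.
\end{equation}

The function $\nabla_kH$ is a sum of cosines with frequencies $b^{-K}$ and amplitudes $4w_K\sin^2(\pi l_k/b^K)$. A signed sum of at most four of these frequencies is an integer only if it is zero. So the second and fourth moments of $\nabla_kH$ are those of a lacunary trigonometric polynomial, and $\|\nabla_kH\|_4\ll\|\nabla_kH\|_2$ by~\cite[Ch.~V, \S8]{zyg}. The inequalities of H\"older and Cauchy--Schwarz now give
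\begin{equation}\label{eq:lac}
\|\nabla_kH\|_1\gg\|\nabla_kH\|_2\gg\frac m{\sqrt{K_0}}\sum_K\|l_k/b^K\|^2.
\end{equation}

It remains to show that $\|l_k/b^K\|$ is often large. Fix a prime $p\mid b$ and write $b^K=p^vB'$ with $p\nmid B'$. Let $p^u$ be the exact power of $p$ dividing $\theta^\omega-1$ in $\Z[\theta]$. Then $u\geq2$, and $v>u$ as $m$ is large. For $j=\omega B'p^{v-u-1}\ll\sqrt m$ the binomial theorem gives
\[
\theta^j-1=\frac{b^K}p\,\alpha\qquad\text{with }\alpha\in\Z[\theta]\setminus p\Z[\theta].
\]
We multiply by the unit $\theta^{k+1}$ and use \eqref{eq:theta}. It follows that $(l_{i+j}-l_i)/b^K$ is a nonintegral multiple of $1/p$ for $i=k-1$ or $i=k$. Hence $\|l_i/b^K\|\geq1/(2p)$ for one of the indices $k-1$, $k$, $k+j-1$, $k+j$. As this holds for every $k$, we have
\[
\sum_{k=1}^{m'-5}\|l_k/b^K\|^2\gg m
\]
for each $K$. Together with \eqref{eq:H} and \eqref{eq:lac} this gives $M\gg m^2\sqrt{K_0}$. Thus $\Delta(2^{8m})\gg m^2\sqrt{\log m}$, as required.
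\end{proof}

Corollary~\ref{co1} follows from Theorems~\ref{th1} and~\ref{th2}, since two van der Corput sequences form a low-discrepancy sequence if their bases are coprime, and a sequence that is not dense otherwise.\\

For Theorem~\ref{th3} we have no explicit supply of large Fourier coefficients, and we find them by the geometry of numbers. This requires two more lemmas. The first is due to Margulis (see the appendix of~\cite{tw}); we include the proof because we need the quantitative form.

\begin{lemma}\label{lem:margulis}
Let $\Lambda\subset\R^{d+1}$ be a lattice of covolume $1$ whose shortest nonzero vector has length $\mu$. There is a positive diagonal matrix $g$ of determinant $1$, whose entries have logarithms $\mathcal O_d(1+|\log\mu|)$, such that $g\Lambda$ has a basis of vectors of length $\mathcal O_d(1)$.
\end{lemma}

\begin{proof}
Put $t=2\sqrt{d+1}$ and $C=2t^d$, and suppose that $C\mu<1$. By Hadamard's inequality, the lattice vectors of length at most $C\mu$ lie in a hyperplane. Choose a coordinate in which its normal vector has the largest modulus. Deleting this coordinate shortens a vector of the hyperplane by a factor of at most $\sqrt{d+1}$. Now multiply this coordinate by $t^{-d}$ and all others by $t$. The vectors in the hyperplane at least double in length, and all other lattice vectors keep a length of at least $C\mu t^{-d}=2\mu$. After $\mathcal O(1+|\log\mu|)$ such steps, no nonzero vector is shorter than $1/C$. Then a bounded basis exists by Minkowski's second theorem.
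\end{proof}

The second lemma says that in high dimension $d$ packings of simplices leave much of a cube uncovered. It combines the symmetrization bound for packings (see~\cite{rsh}) with a counting argument in the style of Peres and Schlag~\cite{ps}. Let $\Sigma=\{x\in[0,\infty)^d:\sum x_i\leq1\}$. We call $c-s\Sigma$ the \emph{simplex with apex $c$ and size $s$}.

\begin{lemma}\label{lem:pack}
Let $d\geq80$, and let $Q\subset\R^d$ be an axis-parallel cube whose side $R\geq1$ is a power of $2$. Consider $d$ families, each consisting of pairwise disjoint simplices with sizes in $[1,R]$. Then the part of $Q$ covered by none of the simplices has volume at least $\frac12R^{d-0.006}$.
\end{lemma}

\begin{proof}
Put $\varepsilon=11d^{5/2}e^{4\sqrt d}2^{-d}$. For $d=80$ we have $\varepsilon<0.002$, and $\varepsilon d$ is decreasing for $d\geq80$. Hence always $\varepsilon<0.002$ and $\varepsilon d<1/4$. The dyadic subcubes of $Q$ with side $2^{-t}R$ are said to have level $t$. At stage $t=0,1,\dots,\log_2R$ we put $\ell=2^{-t}R$ and remove all cubes of level $t+d$ that meet a simplex with size in $(\ell/2,\ell]$.

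We claim that stage $t$ removes a volume of at most $\varepsilon\ell^d$ from any cube $Q'$ of level $t$. Consider the simplices of one family that meet $Q'$ and have sizes in a range $(\sigma,2^{1/d}\sigma]\subset(\ell/2,\ell]$. If $c$ runs through their apexes, the sets $c-\sigma\Sigma$ are disjoint, and hence so are the sets $c+\frac\sigma2(\Sigma-\Sigma)$. Splitting $\Sigma-\Sigma$ into orthants shows that each of the latter has volume
\[
2^{-d}\binom{2d}d\frac{\sigma^d}{d!}\geq\frac{2^d}{2\sqrt d}\,\frac{\sigma^d}{d!}.
\]
They lie within distance $2\ell$ of $Q'$ in the norm $\sum|x_i|$, and this neighbourhood has volume
\[
\ell^d\sum_{k=0}^d\binom dk\frac{4^k}{k!}\leq\ell^d\sum_{k\geq0}\frac{(4d)^k}{k!^2}\leq e^{4\sqrt d}\ell^d.
\]
The cubes of level $t+d$ meeting one of our simplices, of size $s$, lie in a simplex of size $s+2d\,2^{-d}\ell\leq(1+1/d)s$. Their total volume is thus at most $2e\sigma^d/d!$. So the simplices under consideration remove at most $4e\sqrt d\,2^{-d}e^{4\sqrt d}\ell^d$ from $Q'$. Summing over $d$ families and $d$ ranges of sizes proves the claim.

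Let $u_t$ be the volume remaining before stage $t$. The set remaining before stage $t^*=\max\{0,t-d+1\}$ is a union of cubes of level $t$, so $u_{t+1}\geq u_t-\varepsilon u_{t^*}$. By induction $u_{t+1}\geq(1-2\varepsilon)u_t$, because the induction hypothesis gives $u_{t^*}\leq(1-2\varepsilon)^{-d}u_t\leq2u_t$. The final volume is therefore at least $(1-2\varepsilon)^{1+\log_2R}R^d\geq\frac12R^{d-3\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $R$ be a large power of $2$ and $m=100dR$. We use the function $G$ from \eqref{eq:G} with $r=d$ and $f=1$. We have to show that $M\gg R^{d+0.49}$, and may assume that $M\leq R^{d+1}$. For an integer vector $j\in[1,m-5]^d$ write $\nabla_j=\nabla^{(1)}_{j_1}\cdots\nabla^{(d)}_{j_d}$. Let $1<q\leq2$ be fixed.

\medskip
\emph{Step 1: an upper bound for the functions $\nabla_jG$.}
Let $F=A^{(2)}_{\ba_2}\cdots A^{(d)}_{\ba_d}G$ for words of length $m$. By Lemmas~\ref{lem:var}(a) and~\ref{lem:transfer},
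\[
\sum_{j_1}\|\nabla^{(1)}_{j_1}F\|_1\ll M\qquad\text{and}\qquad\|\nabla^{(1)}_{j_1}F\|_\infty\leq2\|E^{(1)}_{j_1}F\|_\infty\ll M.
\]
So the function $(j_1,z)\mapsto\nabla^{(1)}_{j_1}F(z)$ has $L^q$-norm $\ll M$ on $\{1,\dots,m-5\}\times\T^d$, where the first factor carries the counting measure. We apply Lemma~\ref{lem:var}(b) on this space, successively in the variables $z_2,\dots,z_d$. As all operators commute, we obtain
\begin{equation}\label{eq:upper}
\sum_{j_2,\dots,j_d}\Big(\sum_{j_1}\|\nabla_jG\|_q^q\Big)^{2/q}\ll M^2.
\end{equation}
The remaining steps bound the left side from below.

\medskip
\emph{Step 2: a Diophantine estimate.}
We claim that
\begin{equation}\label{eq:dioph}
\|h\cdot\beta\|\prod_{i=1}^d\max\{1,|h_i|\}\gg\frac1M\qquad(h\in\Z^d\setminus\{0\},\ |h_i|\leq2^{5R}).
\end{equation}
Indeed, if $h_i\neq0$, let $k\geq0$ be minimal with $|h_i|\beta_i^{k+1}\leq1/2$. Then $k<m$, and $|E^{(i)}_k(e(-h_i\beta_i))|=2|\sin(\pi h_i\beta_i^{k+1})|\gg1$ by \eqref{eq:approx}. We apply Lemma~\ref{lem:transfer} with these operators to the components with $h_i\neq0$. Bounding a Fourier coefficient by the supremum norm gives $\min\{2^m,\|h\cdot\beta\|^{-1}\}\ll M\prod\max\{1,|h_i|\}$. The right side is $o(2^m)$, so \eqref{eq:dioph} follows.

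For $k\in\R^d$ let $g_k=\operatorname{diag}(2^{k_1+\dots+k_d},2^{-k_1},\dots,2^{-k_d})$ and $\Lambda_k=g_k\Lambda_0$, where
\[
\Lambda_0=\{(h_0+h\cdot\beta,h_1,\dots,h_d):h_0\in\Z,\ h\in\Z^d\}.
\]
These lattices have covolume $1$, and their duals are $\Lambda_k^*=g_k^{-1}\Lambda_0^*$. Let $k$ lie in $\mathcal K=[R/2,4R]^d$. If $\Lambda_k$ has a nonzero vector of length at most $\mu\in[2^{-R/2},1]$, then \eqref{eq:dioph} gives $\mu^{d+1}\gg1/M$. So the first minimum of $\Lambda_k$ is $\gg1/R$. By Minkowski's second theorem all its successive minima are $\ll R^d$, and hence all nonzero vectors of $\Lambda_k^*$ have length $\gg R^{-d}$. With $\eta=R^{-d-1}$ we conclude that
\begin{equation}\label{eq:dual}
|v|_\infty>2\eta\qquad(k\in\mathcal K,\ v\in\Lambda_k^*\setminus\{0\}).
\end{equation}

\medskip
\emph{Step 3: the packings.}
By \eqref{eq:fourier}, bounded vectors of $\Lambda_k$ give large Fourier coefficients of $G$. However, $\nabla_j$ multiplies their modulus by $\prod4\sin^2(\pi h_i\beta_i^{j_i+1})$, and we must avoid those $k$ for which this factor is always small.

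Fix one of the $\asymp R^d$ vectors $j$ with $2^{-3R}\leq\beta_i^{j_i+1}\leq2^{-2R}$ for all $i$. We number the coordinates of $\R^{d+1}$ from $0$ to $d$. For $1\leq i\leq d$ let $\lambda_i$ be the vector with $i$-th coordinate $d!\,\beta_i^{j_i+1}$ and all other coordinates zero. For $v\in\Lambda_0^*$ put
\[
W_{i,v}=\{k\in\R^d:|g_k^{-1}(\lambda_i-v)|_\infty\leq\eta\}.
\]
This set is given by inequalities
\[
k_1\leq c_1,\quad\dots,\quad k_d\leq c_d,\qquad k_1+\dots+k_d\geq c_0,
\]
in which some of the bounds may be infinite. By \eqref{eq:dual}, for fixed $i$ the sets $W_{i,v}\cap\mathcal K$ are pairwise disjoint. The set $W_{i,0}$ is a half-space $\{k_i\leq b_i\}$, where $2R-\mathcal O(\log R)\leq b_i\leq3R$. Let $Q=\prod[b_i,b_i+R]$, and note that $\prod[b_i-R,b_i+R]\subset\mathcal K$.

Suppose that $v\neq0$ and that $W_{i,v}$ meets $Q$. Then the point $c'$ with coordinates $c_r'=\min\{c_r,b_r+R\}$ lies in $W_{i,v}\cap Q$. Lowering its $i$-th coordinate to $b_i$ gives a point of $W_{i,0}\cap Q$, which cannot lie in $W_{i,v}$. Therefore $s=\sum_r c_r'-c_0<R$. The simplex with apex $c'$ and size $s$ contains $W_{i,v}\cap Q$ and is contained in $W_{i,v}\cap\mathcal K$. For each $i$ we have thus obtained a family of disjoint simplices.

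By Lemma~\ref{lem:pack}, the interior points of $Q$ outside all these simplices of size at least $1$ form a set $Q_j$ of volume $\gg R^{d-0.006}$. We have
\begin{equation}\label{eq:far}
|g_k^{-1}(\lambda_i-v)|_\infty>\eta/2\qquad(k\in Q_j,\ v\in\Lambda_0^*,\ 1\leq i\leq d).
\end{equation}
Otherwise $k$ would lie in $W_{i,v}$ for some $v\neq0$ and satisfy $\sum k_r\geq c_0+1$, and so it would lie in a simplex of size at least $1$.

\medskip
\emph{Step 4: large Fourier coefficients.}
Let $k\in Q_j$. By Lemma~\ref{lem:margulis} there is $k'=k+\mathcal O(\log R)$ such that $\Lambda_{k'}$ has a bounded basis. The dual basis is then bounded as well. By \eqref{eq:far}, the point $g_{k'}^{-1}\lambda_i$ has distance at least $R^{-\mathcal O(1)}$ from $\Lambda_{k'}^*$. So its scalar product with some basis vector of $\Lambda_{k'}$ has distance at least $R^{-\mathcal O(1)}$ from $\Z$. In terms of the integer coordinate $h_i$ of this vector,
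\[
\|d!\,h_i\beta_i^{j_i+1}\|\geq R^{-\mathcal O(1)}.
\]
Let $y_n\in(-1/2,1/2]$ be congruent to $d!\,h_i\beta_i^{n+1}$ modulo $1$. Then $y_{n-1}-L_iy_n-y_{n+1}$ is an integer. If $|y_n|<1/(L_i+2)$ for all $n$ with $|n-j_i|\leq t$, this integer vanishes for $|n-j_i|<t$. The resulting recurrence has characteristic roots $\beta_i$ and $-1/\beta_i$, which forces $y_{j_i}\ll\beta_i^t$. Hence there is $j_i'=j_i+\mathcal O(\log R)$ with $|y_{j_i'}|\geq1/(L_i+2)$. Clearly $j'\in[1,m-5]^d$.

The basis vector found here may depend on $i$, so we now combine these vectors. We identify $\Lambda_{k'}$ with $\Z^{d+1}$ by means of the basis, and consider the homomorphisms $\chi_i\colon\Z^{d+1}\to\T$ given by $h_i\beta_i^{j_i'+1}$. Each of them satisfies $\|d!\,\chi_i(x)\|\geq1/(L_i+2)$ for some unit vector $x$. The $d$-tuples of homomorphisms with this property form a compact set. For any such tuple every kernel has index greater than $d$, possibly infinite, so the $d$ kernels do not cover $\Z^{d+1}$. By compactness there is a vector $x\ll1$ with $\|\chi_i(x)\|\gg1$ for all $i$, with constants depending only on $\mathcal B$. This gives $h\in\Z^d$ with
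\[
h_i\ll2^{k_i'},\qquad\|h\cdot\beta\|\ll2^{-k_1'-\dots-k_d'},\qquad\|h_i\beta_i^{j_i'+1}\|\gg1\qquad(1\leq i\leq d).
\]
In particular no $h_i$ vanishes. From \eqref{eq:fourier} and \eqref{eq:dioph} we obtain, with a constant $c>0$,
\begin{equation}\label{eq:large}
|\widehat{\nabla_{j'}G}(h)|\geq c\qquad\text{and}\qquad\log_2|h_i|=k_i+\mathcal O(\log R).
\end{equation}

\medskip
\emph{Step 5: conclusion.}
By a dyadic block we mean a set $\{h:2^{u_i}\leq|h_i|<2^{u_i+1}\text{ for all }i\}$ with integers $0\leq u_i\leq5R$. Let $R^d\mu(j')$ be the number of dyadic blocks that contain some $h$ with $|\widehat{\nabla_{j'}G}(h)|\geq c$. Then $\mu(j')\ll1$. In Step 4 every pair $(j,k)$ with $k\in Q_j$ produced a vector $j'$ and such a block. By \eqref{eq:large}, these determine $j$ and $k$ up to $\mathcal O(\log R)$. Hence the mean value of $\mu$ over $[1,m-5]^d$ is
\[
\gg R^{-0.006}(\log R)^{-2d}\gg R^{-0.007}.
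\]

The Littlewood--Paley theorem on $\T^d$ (see~\cite[Ch.~XV]{zyg}) states that the dyadic pieces $F_u$ of the Fourier series of $F$ satisfy $\|(\sum|F_u|^2)^{1/2}\|_q\ll_q\|F\|_q$. As $q\leq2$, Minkowski's inequality then gives $\sum\|F_u\|_q^2\ll_q\|F\|_q^2$. Each Fourier coefficient of $F_u$ has modulus at most $\|F_u\|_q$, and therefore
\[
\|\nabla_jG\|_q^q\gg\big(R^d\mu(j)\big)^{q/2}\gg R^{dq/2}\mu(j).
\]
We insert this into \eqref{eq:upper} and apply Jensen's inequality to the outer sum. This yields
\[
M^2\gg R^{d-1}\big(R^{1+dq/2-0.007}\big)^{2/q},\qquad\text{that is,}\qquad M\gg R^{d-1/2+0.993/q}.
\]
For $q=1.001$ the exponent exceeds $d+0.49$. Thus $\Delta(2^{4dm})\gg m^{d+0.49}$, and the theorem follows.
\end{proof}

\end{document}
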